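# Polynomial constraints of the AKNS system yielding many-body integrable Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all polynomial constraints under which $N\ge3$ copies of the AKNS spectral problem and its adjoint form a Hamiltonian system that is Liouville integrable with rational integrals. The spectral parameters are arbitrary distinct numbers, and the degrees of the constraint and of the integrals are unrestricted. Besides the Bargmann symmetry constraint there are exactly three families, one of which occurs only for $N=3$. This decides which polynomial non-symmetry constraints of Ma and Zhu remain integrable with three or more bodies.

## 1 Introduction

Nonlinearization converts the spectral problem of a soliton system into a finite-dimensional system by expressing the potentials through the eigenfunctions [1]. For symmetry constraints of the AKNS system the result is Liouville integrable with any number $N$ of distinct spectral parameters [2, 3, 4]. Ma and Zhu [5] found that symmetry is unnecessary when $N=1$. Their constraints
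$$q=\alpha\phi_1\psi_2+g_1(\phi_2\psi_1),\qquad r=\alpha\phi_2\psi_1+g_2(\phi_1\psi_2)\tag{1.1}$$
give integrable systems with two degrees of freedom for all functions $g_1,g_2$. They proposed extending these systems to many bodies.

Which constraints, of the form (1.1) or not, remain integrable for larger $N$? We answer this question completely for polynomial constraints and $N\ge3$. Two of the resulting families come from known models. The main new assertion is that the list is exhaustive, and we know of no earlier classification of this kind.

Section 2 describes the Hamiltonian constraints and identifies those of symmetry type. Section 3 states the classification and constructs the integrals. Section 4 excludes all other constraints. Section 5 compares the result with known systems and states its limitations.

## 2 AKNS system and Hamiltonian constraints

All variables and constants are complex. For distinct $\lambda_1,\dots,\lambda_N$ consider
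$$\phi_{j,x}=U(\lambda_j)\phi_j,\quad \psi_{j,x}=-U(\lambda_j)^T\psi_j,\quad U(\lambda)=\begin{pmatrix}-\lambda&q\\ r&\lambda\end{pmatrix},\tag{2.1}$$
where $\phi_j=(\phi_{1j},\phi_{2j})^T$ and $\psi_j=(\psi_{1j},\psi_{2j})^T$. The symplectic form is $\Omega=\sum d\phi_{ij}\wedge d\psi_{ij}$. Put
$$s_j=\tfrac12\psi_j^T\phi_j,\quad S_j=\phi_j\psi_j^T-s_jI=\begin{pmatrix}Z_j&A_j\\B_j&-Z_j\end{pmatrix},\quad A=\sum A_j,\quad B=\sum B_j.$$
Then $Z_j^2+A_jB_j=s_j^2$, and $s_j$ Poisson commutes with the entries of every $S_k$. The equation $S_{j,x}=[U(\lambda_j),S_j]$ reads
$$A_{j,x}=-2\lambda_jA_j-2qZ_j,\quad B_{j,x}=2\lambda_jB_j+2rZ_j,\quad Z_{j,x}=qB_j-rA_j.\tag{2.2}$$

**Proposition 1.** *Let $q,r$ be polynomial (respectively entire) functions on $\mathbb C^{4N}$. Then (2.1) is Hamiltonian for $\Omega$ if and only if*
$$q=h_B(A,B),\qquad r=h_A(A,B)\tag{2.3}$$
*for a polynomial (respectively entire) function $h$. In that case $\phi_{ij,x}=-\partial H/\partial\psi_{ij}$ and $\psi_{ij,x}=\partial H/\partial\phi_{ij}$, with*
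$$H=2\sum_j\lambda_jZ_j-h(A,B).\tag{2.4}$$

*Proof.* We have
$$\sum(\psi_{ij,x}\,d\phi_{ij}-\phi_{ij,x}\,d\psi_{ij})=2\sum\lambda_j\,dZ_j-r\,dA-q\,dB.$$
So (2.1) is Hamiltonian exactly when $r\,dA+q\,dB=dK$ for some $K$. Over $AB\ne0$, the fibres of $(A,B)$ are products of two smooth connected quadrics, and $K$ is constant on them. Hence $K=h(A,B)$, where $h$ is the restriction of $K$ to the plane $\phi_1=(A,B)^T$, $\psi_1=(1,1)^T$, $\phi_j=\psi_j=0$ for $j>1$. ∎

For $N=1$, the integrals $H$ and $s_1$ make every nontrivial system (2.4) integrable. The constraints (1.1) are those for which $h_{AB}$ is constant.

The AKNS system is $q_t=-\frac12q_{xx}+q^2r$, $r_t=\frac12r_{xx}-qr^2$. The time part of its Lax pair gives
$$A_{j,t}=(qr-2\lambda_j^2)A_j-(2\lambda_jq-q_x)Z_j,\qquad B_{j,t}=(2\lambda_j^2-qr)B_j+(2\lambda_jr+r_x)Z_j.$$
Following [5], we call (2.3) a *symmetry constraint* if $(u,w)=(-h_B,h_A)$ satisfies the linearized system
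$$u_t+\tfrac12u_{xx}=2qru+q^2w,\qquad w_t-\tfrac12w_{xx}=-r^2u-2qrw$$
for all solutions $q,r$ and all their eigenfunctions. This holds for the Bargmann constraint $h=\alpha AB$ [2].

Up to an additive constant, it holds for no other $h$. Indeed, the coefficient of $r_x$ in the first equation is $-2h_{BB}\sum Z_j$, and that of $q_x$ in the second is $2h_{AA}\sum Z_j$. Thus $h-\alpha AB$ is affine for some $\alpha$. A constant pair $(u,w)$ solves the linearized system for all $q,r$ only if it vanishes.

## 3 Non-symmetry constraints yielding many-body integrable systems

We call a Hamiltonian system with $n$ degrees of freedom *integrable* if it has $n$ functionally independent rational integrals in involution. For (2.4), $n=2N$.

**Theorem.** *Let $N\ge3$, let $\lambda_1,\dots,\lambda_N$ be distinct, and let $h$ be a polynomial. The system (2.4) is integrable if and only if, up to an additive constant, one of the following holds:*

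- **(I)** $h=\alpha AB$;
- **(II)** $h=\ell^2+\ell'$;
- **(III)** $h=f(A)$ *or* $h=f(B)$;
- **(IV)** $h=f(\ell)$, $N=3$, *and* $\{\lambda_1,\lambda_2,\lambda_3\}=\{0,\lambda,-\lambda\}$.

*Here $\ell,\ell'$ are arbitrary linear forms in $A,B$, and $f$ is an arbitrary polynomial.*

Two linear canonical transformations preserve this statement. *Rescaling* replaces $(A,B)$ by $(\rho A,B/\rho)$. *Interchange* swaps $A$ with $B$ and reverses the signs of all $\lambda_j$.

Both halves of the proof use a version of Ziglin's lemma [6]. It rests on an elementary fact: in an extension of valued fields, algebraically independent residues have algebraically independent lifts. Writing bars for residue fields, we therefore have
$$\operatorname{trdeg}(\bar L/\bar K)\le\operatorname{trdeg}(L/K).\tag{3.1}$$

**Lemma 2.** *Consider a family of systems, rational in the variables $w$ and in a parameter $\epsilon$, that has a limit at $\epsilon=0$.*

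(a) *Suppose the systems are Hamiltonian, and the Hamiltonians and symplectic forms have limits, the limiting form being nondegenerate. If the systems are integrable for all but countably many $\epsilon$, then the limit is integrable.*

(b) *If the systems have a nonconstant rational integral for all but countably many $\epsilon$, then so does the limit. This integral can be taken to be the constant term of an integral that is a Puiseux series in nonnegative powers of $\epsilon$ over $\mathbb C(w)$.*

*Proof.* Let $k$ be a countable field containing the coefficients of the family. Choose a non-exceptional value $\epsilon_0$ that is transcendental over $k$. The coefficients of the integrals at $\epsilon_0$ generate a finitely generated extension of $k(\epsilon_0)$. Embed it over $k$ into the field $\mathbb K$ of complex Puiseux series, sending $\epsilon_0$ to $\epsilon$.

The integrals then generate a subfield $K$ of $L=\mathbb K(w)$, of transcendence degree $n$ over $\mathbb K$, where $n=1$ in (b). The order in $\epsilon$ is a valuation on $L$ with $\bar L=\mathbb C(w)$. By (3.1), $\operatorname{trdeg}_{\mathbb C}\bar K\ge n$. Taking residues commutes with $\partial/\partial w_i$. So $\bar K$ consists of integrals of the limit, and in case (a) they are in involution. ∎

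We now prove that the four families are integrable. By Lemma 2, applied along a line in parameter space, we may discard countably many hypersurfaces of parameter values. Let $\sigma_3=\operatorname{diag}(1,-1)$, $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\bar S_j=\sigma_1S_j\sigma_1$.

**Families (I) and (II).** In (II), rescaling gives $h=\gamma X^2+\delta X+\beta(B-A)$ with $X=A+B$. Then
$$U(\lambda_j)=(2\gamma X+\delta)\sigma_1+\begin{pmatrix}-\lambda_j&\beta\\-\beta&\lambda_j\end{pmatrix}.$$
The last matrix anticommutes with $\sigma_1$. It is therefore conjugate to $-(\lambda_j^2-\beta^2)^{1/2}\sigma_3$ by a matrix commuting with $\sigma_1$. These conjugations define a canonical transformation that fixes $X$, so we may take $\beta=0$.

Let $D=\partial_x-\operatorname{ad}U(\lambda)$. Then $D\sigma_3=[\sigma_3,U]$, and $D\big(S/(\lambda-\lambda')\big)=[\sigma_3,S]$ whenever $S_x=[U(\lambda'),S]$. In case (II), $\bar S_j$ satisfies this equation with $\lambda'=-\lambda_j$, and $\sigma_1$ satisfies it with $\lambda'=0$. Hence $DL=0$ for
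$$L_{\rm I}=\sigma_3-\alpha\sum_j\frac{S_j}{\lambda-\lambda_j},\qquad L_{\rm II}=\sigma_3-\frac\delta\lambda\sigma_1-2\gamma\sum_j\Big(\frac{S_j}{\lambda-\lambda_j}+\frac{\bar S_j}{\lambda+\lambda_j}\Big).$$

The residue of $\operatorname{tr}L^2$ at $\lambda_j$, suitably normalized, is an integral $G_j$ that is polynomial in the entries of the $S_k$. Its linear part is $n_j=2\lambda_jZ_j-\delta(A_j+B_j)$, with $\delta=0$ in (I). Thus the $2N$ functions $G_j,s_j$ are independent.

To see that they commute, use the anti-symplectic map $\phi\leftrightarrow\psi$. It transposes each $S_k$ and fixes each $G_j$, so the integral $\{G_j,G_k\}$ is odd under it. The lowest homogeneous part of this integral commutes with $\sum n_i$. We may assume the frequencies $(\lambda_i^2+\delta^2)^{1/2}$ are linearly independent over $\mathbb Q$. That part is then a polynomial in the $n_i$ and $\det S_i$, and so it is even. Hence $\{G_j,G_k\}=0$.

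**Family (III).** Let $h=f(A)$ with $f(0)=0$, and let the $\lambda_j$ be linearly independent over $\mathbb Q$. There is a polynomial $W(A_1,\dots,A_N)$ with $\sum\lambda_jA_j\,\partial W/\partial A_j=f(A)$. The functions
$$G_j=2Z_j-A_j\,\partial W/\partial A_j$$
commute, and $H=\sum\lambda_jG_j$. Together with the $s_j$ they form a complete set.

**Family (IV).** Take $\lambda_2=-\lambda_1$, $\lambda_3=0$ and $\ell=A+B$. The matrix $\Sigma=S_1+\bar S_2$ has the same Poisson brackets as a single $S_j$, and
$$H=\lambda_1\operatorname{tr}(\sigma_3\Sigma)-f\big(\operatorname{tr}(\sigma_1\Sigma)+A_3+B_3\big).$$
So $s_1,s_2,s_3,A_3+B_3,\operatorname{tr}\Sigma^2,H$ are independent and commute.

## 4 Constraints yielding non-integrable systems

Assume that (2.4) is integrable and $N\ge3$. We first obtain a forced planar system as a limit. It shows that the Hessian determinant of $h$ is constant. The remaining polynomials are then treated by monodromy.

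### 4.1 A forced planar system

**Lemma 3.** *Let the symplectic form be $\theta^{-1}d\theta\wedge dJ+\Omega'$ or $d\theta\wedge dJ+\Omega'$, where $\Omega'$ involves only the remaining variables $w$. If $H(J,w)$ is integrable, then $H(J_0,w)$ is integrable for $\Omega'$ at every value $J_0$ where it is defined.*

*Proof.* Consider the first form. Let $K$ be the field generated by the $n$ integrals, valued by the order in $\theta$. The bracket is homogeneous of degree zero in $\theta$. Hence the leading terms $\theta^kF(J,w)$ of elements of $K$ commute with each other and with $H$.

If $k=0$ always, then $\bar K\cong K$ has transcendence degree $n$. Otherwise $\operatorname{trdeg}\bar K\ge n-1$ by (3.1). In this second case $J$ is transcendental over $\bar K$, because $J$ does not commute with $\theta^kF$ when $k\ne0$.

In both cases $\bar K$ contains $n-1$ elements independent over $\mathbb C(J)$. This proves the claim for generic $J_0$, and Lemma 2 covers the other values.

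For the second form, put $J=J_0+\epsilon I$ and $\theta=\hat\theta/\epsilon$, and apply Lemma 2. Then use $d\hat\theta\wedge dI=\hat\theta^{-1}d\hat\theta\wedge d(\hat\theta I)$ and the first case. ∎

With $y_j=-\phi_{2j}/\phi_{1j}$ we have $Z_j=s_j+A_jy_j$ and
$$\sum_i d\phi_{ij}\wedge d\psi_{ij}=\phi_{1j}^{-1}d\phi_{1j}\wedge d(2s_j)+dA_j\wedge dy_j.$$
By Lemma 3, the system stays integrable when any of the factors $\mathbb C^4$ are replaced by the quadrics $Z_j^2+A_jB_j=s_j^2$. These carry the forms $dA_j\wedge dZ_j/A_j$, and the constants $s_j$ are arbitrary.

Say that $h$ has *property* (F) if, for all linear forms $\ell_0,\ell_1$, the system
$$\dot A=G_B,\quad\dot B=-G_A,\qquad G=h+\ell_0+t\ell_1,\tag{4.1}$$
has a nonconstant integral that is rational in $(A,B,t)$.

**Lemma 4.** *The polynomial $h$ has property* (F).

*Proof.* If $s_j^2=u_j^2+w_j$, the $j$-th quadric has canonical coordinates $(A_j,y_j)$ in which
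$$Z_j=u_j+A_jy_j,\qquad B_j=w_j/A_j-2u_jy_j-A_jy_j^2.$$
For $j\le3$ put $c_j=\epsilon^{-2}\prod_{k\le3,\,k\ne j}(\lambda_j-\lambda_k)^{-1}$, and write $[F]=\sum_{j\le3}c_jF(\epsilon\lambda_j)$. This is a second divided difference. As $\epsilon\to0$ it tends to the coefficient of $\zeta^2$ in $F(\zeta)$.

Introduce new variables $p_i,Y_i$ and constants $Q_i$ through
$$P=p_0+p_1\zeta+p_2\zeta^2,\qquad Y=Y_0+Y_1\zeta+Y_2\zeta^2,\qquad Q=Q_0+Q_1\zeta.$$
For $j\le3$ set
$$A_j=c_jP(\epsilon\lambda_j),\quad y_j=\epsilon Y(\epsilon\lambda_j),\quad u_j=-\frac1{6\epsilon},\quad w_j=c_j^2Q(\epsilon\lambda_j).$$
For $j>3$ set $A_j=\epsilon\hat A_j$ and $u_j=w_j=0$. Then
$$A=[P]+O(\epsilon),\quad B=[Q/P]+Y_0+O(\epsilon),\quad\sum\lambda_jZ_j=\text{const}+[\zeta PY]+O(\epsilon).$$
The symplectic form divided by $\epsilon$ tends to
$$dp_0\wedge dY_2+dp_1\wedge dY_1+dp_2\wedge dY_0+\sum_{j>3}d\hat A_j\wedge dy_j.$$
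By Lemma 2, the following limit is integrable:
$$H_0=2p_0Y_1+2p_1Y_0-h(A,B),\qquad A=p_2,\quad B=Y_0+Q_0\Big(\frac{p_1^2}{p_0^3}-\frac{p_2}{p_0^2}\Big)-Q_1\frac{p_1}{p_0^2}.$$

Lemma 3 removes the cyclic variables $Y_2$ and $y_j$, $j>3$. This leaves an integrable system with two degrees of freedom for each constant $p_0\ne0$. Restrict an integral independent of $H_0$ to a generic level of $H_0$, and eliminate $Y_1$. The result is a nonconstant rational function of $(p_1,A,B)$.

Since $\dot p_1=-2p_0$, we may put $p_1=-2p_0t$. Hamilton's equations then become
$$\dot A=h_B+4p_0t,\qquad\dot B=-h_A+(4Q_0t+2Q_1)/p_0.$$
Up to a shift of $t$, these are all the systems (4.1) with $\partial\ell_1/\partial B\ne0$. The others follow from Lemma 2(b). ∎

Property (F) is preserved by affine changes of $(A,B)$, by adding affine functions to $h$, and by multiplying $h$ by nonzero constants. By Lemma 2(b) it also passes to limits of families rational in $\epsilon$.

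### 4.2 The Hessian determinant

The next lemma is Poincaré's averaging obstruction, applied to complex cycles; compare [7, 8]. Linear dependence of one-forms on a curve always refers to their cohomology classes.

**Lemma 5.** *Let $h$ have property* (F), *and let $\ell_0,\ell$ be affine functions. Let $\omega=dA/(h+\ell_0)_B$ be the time form on a connected component of the regular part of a level curve of $h+\ell_0$. Then $\omega$ and $\ell\omega$ are linearly dependent.*

*Proof.* Let $G=h+\ell_0+\tau\ell$ and $V=G_B\partial_A-G_A\partial_B$. By (F) and Lemma 2(b), the field $V+\epsilon\partial_\tau$ has a Puiseux series integral with nonconstant constant term $F_0$. If $F_1$ is the coefficient of $\epsilon$, then
$$VF_0=0,\qquad VF_1=-\partial_\tau F_0.$$
Locally $F_0=\Phi(G,\tau)$, so $\partial_\tau F_0=\Phi_G\ell+\Phi_\tau$. On each component of a generic level curve, $\Phi_G$ and $\Phi_\tau$ are constants, not both zero, and $(\Phi_G\ell+\Phi_\tau)\omega=-dF_1$ is exact.

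The periods of $\omega$ and $\ell\omega$ over any two loops on such a component therefore have zero determinant. By continuity, the same holds on the given curve. ∎

We use the following standard fact repeatedly.

**(H)** If $R$ is squarefree of degree $n\ge3$, then the forms $\xi^id\xi/\eta$, $0\le i\le n-2$, are linearly independent on the affine curve $\eta^2=R(\xi)$. They remain so after finitely many points are removed.

**Proposition 6.** *If $h$ has property* (F), *then $\Delta=h_{AA}h_{BB}-h_{AB}^2$ is constant.*

*Proof.* Suppose $\Delta$ is not constant. There are three cases.

*Case 1: $\nabla h$ is not constant on any curve.* At a generic point of the curve $\Delta=0$, the derivative of $\nabla h$ along that curve is nonzero. So the Hessian has rank one there. Choose $\ell_0$ so that this point is a critical point of $h+\ell_0$ with value zero. It is an isolated critical point, so in local analytic coordinates $h+\ell_0=\eta^2+\xi^k$ with $k\ge3$.

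Choose an affine function $\ell$ equal to $\xi$ up to terms of second order. On the level $\epsilon^{2k}$, rescale $\xi$ by $\epsilon^2$ and $\eta$ by $\epsilon^k$. As $\epsilon\to0$, Lemma 5 makes $d\xi/\eta$ and $\xi\,d\xi/\eta$ dependent on $\eta^2=1-\xi^k$. This contradicts (H).

In the other two cases, $\nabla h$ is constant on an irreducible curve $C$. After subtracting an affine function, $h$ vanishes on $C$ to some exact order $m\ge2$.

*Case 2: $C$ is not a line.* At a generic point of $C$, choose affine coordinates in which $C$ is $\eta=\xi^2+O(\xi^3)$. The scaling $(\xi,\eta)\to(\epsilon\xi,\epsilon^2\eta)$ shows that $v^m$ has property (F), where $v=\eta-\xi^2$. The change $(\xi,\eta)\to(\xi,v)$ preserves area.

If $m\ge3$, take $\ell_0=\ell=\eta$. A generic level curve is $\xi^2=E-v-v^m$. On it, $\omega=\pm dv/2\xi$ and $\eta=E-v^m$. The identity
$$d(v\xi)=\big(2E-3v-(m+2)v^m\big)\,dv/2\xi$$
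shows that $\eta\omega\equiv\frac3{m+2}v\omega$ modulo $\omega$ and exact forms. So Lemma 5 contradicts (H).

If $m=2$, take $G=v^2+t\eta$. This gives $\dot\xi=2v+t$ and $\dot v=-2t\xi$. Scaling $(\xi,v)$ to infinity, we obtain a nonconstant rational integral of the Airy equation $\ddot\xi=-4t\xi$. Its differential Galois group is $SL_2$ [9]. Hence $\xi$ and $\dot\xi$ are algebraically independent over $\mathbb C(t)$ for every nonzero solution, and no such integral exists.

*Case 3: $C$ is a line $\eta=0$.* Since $\Delta\not\equiv0$, the polynomial $h$ depends on the other coordinate $\xi$. Take the highest power of $\xi$ in $h$, and then the highest power of $\eta$ in its coefficient. A weighted scaling shows that this monomial has property (F). It is divisible by $\xi\eta^2$. After swapping the coordinates if necessary, it is $\xi^k\eta^l$ with $k\ge l\ge1$ and $n=k+l-1\ge2$.

On the curve $\xi^k\eta^l-\xi+\eta=0$, put $\eta=u\xi$. Then $\xi^n=(1-u)u^{-l}$, which is a connected cyclic cover of $\mathbb C\setminus\{0,1\}$. Up to constant factors,
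$$\xi^{j-1}\omega=u^{-jl/n}(1-u)^{j/n-1}du,\qquad j=1,2.$$
The Pochhammer contour lifts to a loop on this cover. By [10, §12.43], the period of $\xi^{j-1}\omega$ over it is a nonzero multiple of
$$\Big[\Gamma\Big(\frac{jl}n\Big)\Gamma\Big(1-\frac jn\Big)\Gamma\Big(1-\frac{j(l-1)}n\Big)\Big]^{-1}.$$
All three arguments are positive unless $j=n=2$, and in that case the form is $du/u$. So neither $\omega$ nor $\xi\omega$ is exact.

The automorphism $\xi\to e^{2\pi i/n}\xi$ of the cover multiplies these two forms by different numbers. They are therefore independent, contrary to Lemma 5. ∎

A theorem of Dillen [11] (see also [12]) says that a polynomial in two variables with constant Hessian determinant is affine in one variable after a linear change of coordinates. For degree at most two this is elementary. The coefficient of that variable is itself affine, because $\Delta$ is minus the square of its derivative, up to a constant factor. After an interchange if necessary, we obtain
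$$h=f(X)+(cX+b)B,\qquad X=A+\kappa B,\qquad d=\deg f.\tag{4.2}$$

### 4.3 Monodromy of the spectral problem

Choose any two of the spectral parameters and label them $\lambda_1,\lambda_2$. Reduce the first factor $\mathbb C^4$ to its quadric, and set $\phi_j=\psi_j=0$ for $j>1$. Dropping the index $1$ from $A_1,B_1,Z_1,s_1$, we get solutions of (2.2) on the curves
$$\mathcal C:\quad Z^2+AB=s^2,\qquad2\lambda_1Z-h(A,B)=E.$$
The variational equations along them contain the direct summand
$$\chi_x=U(\lambda_2)\chi.\tag{4.3}$$

The Morales–Ramis theorem [13] concerns a Hamiltonian system with a complete set of commuting meromorphic integrals, which need not be independent on the chosen curve. It states that, along any nonstationary phase curve, the differential Galois group of the variational equations has abelian identity component. The monodromy group lies in this group. Hence:

**(M)** On each connected component of the regular part of $\mathcal C$, there is an $m\ge1$ such that the $m$-th powers of all monodromy matrices of (4.3) commute.

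**Lemma 7.** *Let $M(\epsilon),M'(\epsilon)$ be holomorphic matrices equal to $I$ at $\epsilon=0$. If for each small $\epsilon\ne0$ their $m$-th powers commute for some $m\ge1$, then $M$ and $M'$ commute.*

*Proof.* One value of $m$ serves for uncountably many $\epsilon$, and hence for all small $\epsilon$. Now use $M=\exp(m^{-1}\log M^m)$, and likewise for $M'$. ∎

**The case $c\ne0$.** Suppose $h$ is not of type (I). Let $f_2$ be the coefficient of $X^2$ in $f$. We may assume one of the following:

1. $\kappa=0$ and $d\ge1$;
2. $\kappa\ne0$ and $d\ge3$;
3. $\kappa\ne0$, $d=2$ and $c+\kappa f_2\ne0$.

This is clear if $\deg h\ge3$. If $h$ is quadratic and its quadratic part is divisible by $A$ or $B$, it can be put in the first form, using an interchange if necessary. Every other quadratic $h$ has the third form. Choose the labels so that $\lambda_2\ne0$.

*A unipotent monodromy matrix.* Put $B_0=-(f+E)/(cX+b)$ and $A_0=X-\kappa B_0$. On $\mathcal C$ we have $B=B_0+2\lambda_1Z/(cX+b)$, and
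$$\Big(1-\frac{4\kappa\lambda_1^2}{(cX+b)^2}\Big)Z^2+\frac{2\lambda_1(A_0-\kappa B_0)}{cX+b}Z+A_0B_0=s^2.\tag{4.4}$$
As $X\to\infty$, $B_0$ has order $X^{d-1}$. The function $A_0$ has order $X$ in the first form and $X^{d-1}$ in the other two. Thus $A_0B_0\to\infty$, and it dominates the square of the middle coefficient. For almost all $(E,s)$, the discriminant of (4.4) therefore has a simple zero, and $\mathcal C$ is irreducible.

At a place over $X=\infty$ we have $Z^2\sim-A_0B_0$ and $A\sim A_0$, so both $Z$ and $A$ have poles. From $q=\kappa(f'+cB)+cX+b$, the ratio $q/A$ tends to $c$, $c(d-1)$ and $c$ in the three forms respectively. By (2.2),
$$dA/A=-2(\lambda_1+Zq/A)\,dx.$$
Hence $dx$ is holomorphic at this place, and $Z\,dx$ has a simple pole.

Put $\delta=\lambda_2-\lambda_1$, $\chi_1=A^{1/2}v_1$ and $\chi_2=(s-Z)\chi_1/A+A^{-1/2}v_2$. By (2.2), equation (4.3) becomes
$$dv=\begin{pmatrix}-\delta+sq/A&q/A\\2\delta(s-Z)&\delta-sq/A\end{pmatrix}v\,dx.$$
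This system has a simple pole with nonzero nilpotent residue. So the local monodromy of (4.3) is, up to sign, a unipotent matrix different from $I$.

*A diagonalizable monodromy matrix.* Put $E=2\lambda_1s-E_0$ and let $s\to\infty$ with $E_0$ bounded. The circle $|cX+b|=1$ lifts to a loop on $\mathcal C$, along which $A,B$ are bounded and $Z=s+O(s^{-1})$. By (2.2),
$$X_x=-2s(cX+b)+O(1),\qquad2sq=-A_x+O(1),\qquad2sr=B_x+O(1).$$
Thus $T=\oint dx=-\pi i/(cs)+O(s^{-2})$, while $\oint q\,dx$ and $\oint r\,dx$ are $O(s^{-2})$. The monodromy matrix is $M=I-\lambda_2T\sigma_3+O(s^{-2})$. Since $\det M=1$,
$$\operatorname{tr}M-2=-\det(M-I)=\lambda_2^2T^2+O(s^{-3}).$$

So $\operatorname{tr}M$ is a nonconstant holomorphic function of $(E,s)$ on an open set. We can choose $(E,s)$ so that $\mathcal C$ is irreducible and the eigenvalues of $M$ are not roots of unity. Then no positive power of $M$ commutes with a unipotent matrix different from $I$. This contradicts (M), so $c\ne0$ forces type (I).

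Now let $c=0$. If $d\le2$, then $h$ is of type (II). If $\kappa=b=0$, it is of type (III). Two cases remain, both with $d\ge3$.

**The case $c=\kappa=0$, $b\ne0$.** Rescale to $b=1$. Since $N\ge3$, the labels can be chosen so that $\nu=\lambda_2^2-\lambda_1^2\ne0$. Equation (4.3) is equivalent to
$$\chi_{1,xx}=(f'(A)+\lambda_2^2)\chi_1.$$
Take $s=0$ and pass to the double cover $A=\xi^2$, $\xi\ne0$. By (2.2), $\xi_x^2=f(\xi^2)+\lambda_1^2\xi^2+E$. Thus $\xi$ solves the same equation as $\chi_1$, with $\lambda_1$ in place of $\lambda_2$.

Put $E=\epsilon^{-2d}$, $u=\epsilon\xi$, $v_1=\chi_1/\xi$ and $v_2=\epsilon^2(\xi\chi_{1,x}-\xi_x\chi_1)$. Then
$$dv=\epsilon^{d-1}\begin{pmatrix}0&u^{-2}\\\nu u^2&0\end{pmatrix}v\,\frac{du}\eta,\qquad\eta^2=1+f_du^{2d}+O(\epsilon^2),$$
where $f_d$ is the leading coefficient of $f$.

By (M) and Lemma 7, the monodromy matrices of any two fixed loops commute. The leading term of their commutator shows that $u^{-2}du/\eta$ and $u^2du/\eta$ are dependent on the curve $\eta^2=1+f_du^{2d}$, $u\ne0$. On this curve,
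$$d(\eta/u)=\big((d-1)f_du^{2d-2}-u^{-2}\big)\,du/\eta.$$
Hence $u^{2d-2}du/\eta$ and $u^2du/\eta$ are dependent. Since $2<2d-2$, this contradicts (H).

**The case $c=0$, $\kappa\ne0$.** After rescaling, $h=g(X)+\beta(B-A)$ with $X=A+B$ and $\deg g=d$. Put $\mu_j=\lambda_j^2-\beta^2$. Unless $h$ is of type (IV), we can choose the labels so that
$$\mu_1\ne0,\qquad\mu_2\ne\mu_1,\qquad(\lambda_2,\beta)\ne(0,0).$$
Indeed, if $\beta\ne0$, it suffices that the $\mu_j$ take at least two values. If $\beta=0$, we need two different nonzero values of $\lambda_j^2$, and these are lacking only in (IV).

Rescaling by $\rho=-1$ reverses the sign of $\beta$, so we may assume $\lambda_2+\beta\ne0$. For the vector $\hat\chi=\big(\chi_1+\chi_2,\,-(\lambda_2+\beta)(\chi_1-\chi_2)\big)^T$, equation (4.3) reads
$$\hat\chi_x=\begin{pmatrix}g'&1\\\mu_2&-g'\end{pmatrix}\hat\chi.\tag{4.5}$$

On $\mathcal C$ we have $X_x=-2\lambda_1(A-B)-4\beta Z$ and $E+g=2\lambda_1Z+\beta(A-B)$. Since $\mu_1\ne0$, these relations identify $\mathcal C$ with the curve
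$$X_x^2=4(E+g)^2+4\mu_1(X^2-4s^2).\tag{4.6}$$
Fix $e$ so that $g+e$ is squarefree, and take $E=\epsilon^{-2}$, $4\mu_1s^2=E^2-2eE$. Then
$$dx=\frac{\epsilon\,dX}{\sqrt8\,\eta},\qquad\eta^2=g+e+O(\epsilon^2).$$
Differentiating (4.6) gives
$$g'=\epsilon^2\big(\tfrac14X_{xx}-\mu_1X-gg'\big).\tag{4.7}$$

Fix a loop based over $X_0$. Put $T=\oint dx$, $J=\oint X\,dx$ and $\theta(x)=\int_0^xg'\,dx$. All three are $O(\epsilon)$. The form $g\,dg/\sqrt{g+e}$ is exact, so $\oint gg'\,dx=O(\epsilon^3)$. By (4.7),
$$\theta(x)=\tfrac14\epsilon^2\big(X_x(x)-X_x(0)\big)+O(\epsilon^3),\qquad\theta(T)=-\mu_1\epsilon^2J+O(\epsilon^5).$$

The monodromy of (4.5) is $M=e^{\theta(T)\sigma_3}\mathcal Y(T)$, where
$$\mathcal Y_x=\begin{pmatrix}0&e^{-2\theta}\\\mu_2e^{2\theta}&0\end{pmatrix}\mathcal Y,\qquad\mathcal Y(0)=I.$$
Picard iteration and an integration by parts give, at $x=T$,
$$\mathcal Y_{11}-\mathcal Y_{22}=-4\mu_2\int_0^T(2x-T)\theta\,dx+O(\epsilon^4)=2\mu_2\epsilon^2(J-X_0T)+O(\epsilon^4).$$
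Consequently
$$M_{12}=T+O(\epsilon^2),\qquad M_{11}-M_{22}=2\epsilon^2\big((\mu_2-\mu_1)J-\mu_2X_0T\big)+O(\epsilon^4).$$

Take a second loop with the same base point, and mark its quantities by primes. By (M) and Lemma 7,
$$(M_{11}-M_{22})M'_{12}=(M'_{11}-M'_{22})M_{12}.$$
The terms of order $\epsilon^4$ give $(\mu_2-\mu_1)(JT'-J'T)=O(\epsilon^5)$. So $dX/\eta$ and $X\,dX/\eta$ are dependent on $\eta^2=g(X)+e$. This contradicts (H) and completes the proof of the Theorem. ∎

## 5 Concluding remarks

The many-body version of (1.1) is $q=\alpha A+g_1(B)$, $r=\alpha B+g_2(A)$. For polynomial $g_1,g_2$ and $N\ge3$, the Theorem shows that it is integrable exactly in the following cases:

- $g_1=g_2=0$;
- $\alpha=0$ and one of $g_1,g_2$ vanishes;
- $g_1,g_2$ are affine and $g_1'g_2'=\alpha^2$.

The example $q=B$, $r=A$ highlighted in [5] is not among them. It is non-integrable already for $N=2$, since the argument for $c\ne0$ uses only two spectral parameters.

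Family (I) is the constrained flow of [2], which is a classical Gaudin model [14]. Family (II) is of non-symmetry type for the AKNS system unless $h$ is constant. However, it confines $(q,r)$ to a line, and it is essentially the known constraint for the KdV and modified KdV reductions [15]. It includes the Garnier system [16], and we claim no novelty for its integrability. Families (III) and (IV) are elementary, and they show that an arbitrary polynomial can still occur in an integrable many-body constraint. Related collective spin models have been studied numerically in [17].

The bound $N\ge3$ in the Theorem is sharp. For $N=2$, every $h=f(AB)$ is integrable, with integrals $s_1,s_2,Z_1+Z_2,H$. We have not obtained the full list for $N=2$. The necessity proof also uses the polynomial form of $h$ and the rationality of the integrals, so transcendental constraints and transcendental integrals are not classified here.
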